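\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
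\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}

\title[Convex duality and quantitative instability]{Convex duality and quantitative instability on symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the symmetric space of a real semisimple group $G$. Each nonzero vector $v$ in a representation of $G$ defines a convex function $\log\|gv\|$ on $M$. We prove a Fenchel--Moreau theorem in which positive combinations of these functions replace affine functions: every function in the closed cone they generate is the supremum of the combinations lying below it on all of $M$. For holomorphic representations of a complex reductive group, such suprema give all continuous plurisubharmonic functions invariant under a maximal compact subgroup.

As a consequence, the quantitative instability theorem of Kempf and Shah--Yang extends to the whole closed cone. Every function in it which has no minimum is bounded from below by a positive multiple of a Busemann function, up to a constant, even if it decreases sublinearly. Solan and Tamam conjectured such a bound for all non-constant convex functions. We determine exactly when it holds in the cone, and show that outside the cone it fails on every $M$, even for linearly decreasing functions.
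\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $G$ be the identity component of the real points of a semisimple algebraic group over $\RR$. Assume that $G$ is not compact, and let $M=K\backslash G$ be its symmetric space, with base point $o$. A nonzero vector $v$ in a representation of $G$, equipped with a suitable norm, has a \emph{shrink-rate function}
\[
f_v:M\to\RR,\qquad f_v(og)=\log\|gv\|,
\]
which is convex. The vector is \emph{unstable} if $0\in\overline{Gv}$, that is, if $f_v$ is unbounded from below. Kempf \cite{kempf} attached to an unstable vector an optimal destabilizing direction. For use in homogeneous dynamics, Shah and Yang \cite{SY} turned this into a lower bound for $\|gv\|$ which holds on the whole group. Solan and Tamam gave that bound a geometric form. We say that $f:M\to\RR$ has a \emph{Busemann minorant} if $f\ge a\beta-C$ for a Busemann function $\beta$ and constants $a>0$, $C\in\RR$.

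\begin{thm}[{\cite{SY}, \cite[Thm.~5.1]{ST}}]\label{thm: known}
If $v$ is unstable, then $f_v$ has a Busemann minorant.
\end{thm}

The proofs rely on the fact that a representation has finitely many weights. Solan and Tamam conjectured that the conclusion holds for every non-constant convex function on $M$ \cite[Conj.~1.5]{ST}. The underlying question is:
\begin{quote}\centering
How far beyond finite-dimensional representations does quantitative instability extend?
\end{quote}
In Euclidean space the answer is given by the Fenchel--Moreau theorem: a convex function is the supremum of its affine minorants. Conjugates built from Busemann functions have been studied in \cite{hirai,GLLN,CK}. They recover only suprema of multiples of Busemann functions, and this excludes even some shrink-rate functions, such as that of the binary form $xy$ under $\SL_2(\RR)$. This leads to a second question:
\begin{quote}\centering
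Which functions on $M$ can be recovered from minorants that come from representations?
\end{quote}
We answer the second question, and use the answer to treat the first.

\subsection{Main results}\label{ssec:main results}

\subsubsection{Duality}
We call a function \emph{elementary} if it has the form
\begin{equation}\label{eq: elementary}
u=C+c_1f_{v_1}+\dots+c_kf_{v_k},\qquad C\in\RR,\quad c_i\ge 0.
\end{equation}
Let $\cE(M)$ be the cone of elementary functions, and let $\cP(M)$ be its closure under locally uniform convergence.

The central result concerns a connected complex reductive group $\GG$ with a maximal compact subgroup $U$. A function or a subset of $\GG$ is called \emph{invariant} if it is invariant under left multiplication by $U$. We write $\cE(\GG)$ for the functions \eqref{eq: elementary} in which the representations are holomorphic and the norms are $U$-invariant Hermitian norms. We abbreviate plurisubharmonic to \emph{psh}.

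\begin{thm}\label{thm: complex}
A continuous invariant function $f:\GG\to\RR$ is psh if and only if
\[
f=\sup\{u\in\cE(\GG): u\le f\text{ on all of }\GG\}.
\]
\end{thm}

No growth, smoothness or strict positivity is assumed. For $\GG=(\CC^\times)^n$ this is the Fenchel--Moreau theorem for finite convex functions on $\RR^n$. That case already shows that irrational coefficients $c_i$ are needed.

\begin{thm}\label{thm: real}
A continuous function $f:M\to\RR$ belongs to $\cP(M)$ if and only if
\[
f=\sup\{u\in\cE(M): u\le f\text{ on all of }M\}.
\]
Moreover, $\cP(M)$ contains the restriction of every continuous invariant psh function on the complexification of $G$.
\end{thm}

Thus a function which can be approximated by elementary functions on compact sets can also be approximated by ones that stay below it at infinity.

\begin{ex}
The cone $\cP(M)$ is closed under maxima and under composition with nondecreasing convex functions. It contains the integrals of Busemann functions against finite measures at infinity, which are studied in \cite{KLM}. It contains $\log\int_U|F(kg)|^2dk$ for every nonzero entire function $F$ on the complexification. It also contains the Kempf--Ness functions of a holomorphic Hamiltonian action of the complexification on an arbitrary K\"ahler manifold, which need not be compact, complete or algebraic. Indeed, up to normalization the Levi form of such a function is the pullback of the K\"ahler form by an orbit map.
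\end{ex}

Theorem \ref{thm: complex} has a counterpart for sets. Rothaus \cite{rothaus} showed that invariant Stein domains in $\GG$ project to convex subsets of $U\backslash\GG$. The converse is false \cite{loeb}, and Fels \cite{fels} found a local curvature criterion for domains with smooth boundary. We obtain a global description, which for a torus is the logarithmic convexity of Reinhardt domains.

\begin{cor}\label{cor: domains}
A nonempty connected invariant open set $\Omega\subseteq\GG$ is Stein if and only if it is the interior of an intersection of sets $\{u\le0\}$ with $u\in\cE(\GG)$.
\end{cor}

\subsubsection{Quantitative instability}
For a convex function $f$ which is unbounded from below, the \emph{shrinking rate}
\[
a(f)=-\lim_{R\to\infty}\frac1R\min_{B(o,R)}f\ \ge 0
\]
exists by convexity \cite[Lem.~4.3]{ST}. It is positive for an unstable vector, but it may vanish for $f\in\cP(M)$. In that case the construction of a fastest shrinking geodesic in \cite{ST} does not apply.

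\begin{thm}\label{thm: busemann}
Let $f\in\cP(M)$.
\begin{enumerate}
\item If $f$ is unbounded from below, then it has a Busemann minorant. The infimum of the numbers $a$ occurring in its Busemann minorants is $a(f)$.
\item In general, exactly one of the following holds.
\begin{enumerate}
\item[(a)] The function $f$ has a Busemann minorant.
\item[(b)] The function $f$ is invariant under a closed connected subgroup $H\subseteq G$ which has a totally geodesic orbit $\Sigma$ contained in no horoball, and $f\ge c\,d(\cdot,\Sigma)-C$ for some $c>0$ and $C\in\RR$.
\end{enumerate}
In particular, \emph{(a)} holds whenever $f$ has no minimum.
\end{enumerate}
\end{thm}

Case (b) is an evident obstruction to the conjecture of Solan and Tamam; the distance to a geodesic in the hyperbolic plane is an example. The substance of the conjecture is the case of functions which are unbounded from below. Theorem \ref{thm: busemann} proves that case in $\cP(M)$, and the next result shows that convexity alone is not enough.

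\begin{thm}\label{thm: counterexample}
On every $M$ there is a Lipschitz convex function $f$, unbounded from below and with $a(f)>0$, which has no Busemann minorant.
\end{thm}

\subsection{On the proof}
\hfill\break

Approximation of a psh function by $\frac1{2m}\log\sum|F_j|^2$, with $F_j$ holomorphic, is a standard technique due to Demailly \cite{dem92}. On $\GG$ it is accurate on compact sets, but it leaves an error of order $d(o,\cdot)/m$ at infinity. An error of linear size destroys the inequalities we are after, and the work lies in removing it.

\textbf{Removing degeneracy:}
In \S\ref{sec: reduction} we lower $f$, while almost preserving its value at a given point, until its Levi form descends to a K\"ahler form on an algebraic homogeneous space $\GG/H$. We use the minimum principles of Kiselman \cite{kiselman} and Loeb \cite{loeb}. That the symmetries of a psh function on a semisimple group tend to be algebraic is known from Berteloot and Oeljeklaus \cite{BO}. For the use of psh functions in Kempf--Ness theory see \cite{AL,maculan}.

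\textbf{Constructing the vectors:}
In \S\ref{sec: minorants} we produce square-integrable top-degree forms on $\GG/H$. Contracting them with vector fields from the Lie algebra gives \emph{bounded} sections, with no loss at infinity. The function $f$ may transform under $H$ by an irrational character, which has to be rounded. We absorb the rounding error by a dimension count modelled on Kodaira's lemma for big line bundles; compare the domination of K\"ahler currents in \cite{DX}.

\textbf{Returning to Busemann functions:}
In \S\ref{sec: busemann} we apply the algebraic theory to the elementary minorants. The arguments for a single elementary function are adapted from \cite{kempf,RR,SY,ST}. The example in \S\ref{sec: counterexample} is a hyperbolic version of the example on trees in \cite[\S1.3]{ST}.

\subsection{Further research}
For a complex group and holomorphic representations, Theorem \ref{thm: complex} describes the closed cone by a local condition. We have no such description of $\cP(M)$ for real groups. Our proof is complex analytic, and we do not know whether Theorem \ref{thm: real} has an analog on Bruhat--Tits buildings.

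\section{Preliminaries}\label{sec:preliminaries}

\subsection{Symmetric spaces}
We realize $G$ in $\SL_\nu(\RR)$ so that it is closed under transposition and $K=G\cap\operatorname{SO}(\nu)$. Let $\Lie(G)=\fk\oplus\fp$ be the Cartan decomposition, and let $\langle\cdot,\cdot\rangle$ be the Killing form on $\fp$. The group acts on $M$ on the right by isometries. The geodesics are $t\mapsto oe^{tX}g$ with $X\in\fp$.

Similarly, we realize a connected complex reductive group $\GG$ in $\SL_\nu(\CC)$ so that it is closed under adjoints and $U=\GG\cap\operatorname{SU}(\nu)$. We write $\fg=\Lie(\GG)=\fu\oplus i\fu$. An $\Ad(U)$-invariant inner product on $i\fu$ makes $M_\CC=U\backslash\GG$ a symmetric space of non-positive curvature. We identify invariant functions on $\GG$ with functions on $M_\CC$.

Put $|h|=d(o,oh)$. This is comparable to the logarithm of the operator norm of $h$. An invariant function is $L$-Lipschitz on $M_\CC$ exactly when
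\[
|f(hg)-f(g)|\le L|h|\qquad(g,h\in\GG).
\]
The word Lipschitz always has this meaning. When $\GG$ is the complexification of $G$, we use the Killing form, and $M$ is a totally geodesic submanifold of $M_\CC$. Complex conjugation fixes $M$ and acts by $-1$ on its normal bundle.

\subsection{Shrink-rate functions and Busemann functions}
Representations are finite-dimensional and algebraic. A representation of $G$ is always given an inner product for which $K$ acts by isometries and $\fp$ by symmetric operators. Such an inner product exists (see the appendix of \cite{ST}), and it extends to a $U$-invariant Hermitian product on the complexification. Conversely, a holomorphic representation of $\GG$ may be viewed as a real representation of $G$. Hence functions in $\cE(\GG)$ restrict to $\cE(M)$, and each function in $\cE(M)$ has a conjugation-invariant extension in $\cE(\GG)$.

Elementary functions are smooth, convex and Lipschitz, and
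\begin{equation}\label{eq: operations}
f_{v\otimes w}=f_v+f_w,\qquad 0\le f_{v\oplus w}-\max(f_v,f_w)\le\tfrac12\log2.
\end{equation}

For $X\in\fp$ let $\fp_X=\{Y\in\fp:[X,Y]=0\}$. Let $N_X$ be the unipotent group whose Lie algebra is the sum of the negative eigenspaces of $\operatorname{ad}X$. Then $G=K\exp(\fp_X)N_X$. If $\|X\|=1$, the Busemann function of the ray $oe^{tX}$ is
\begin{equation}\label{eq: busemann formula}
\beta_X(oe^Yn)=-\langle X,Y\rangle\qquad(Y\in\fp_X,\ n\in N_X).
\end{equation}
Every Busemann function is elementary. For these facts see \cite[Thm.~3.7]{ST} and its proof.

\subsection{Plurisubharmonic functions}
If $f$ is invariant and psh and $X\in i\fu$, then $z\mapsto f(e^{zX}g)$ is subharmonic and depends only on $\Re z$. Thus $f$ is convex along geodesics. We use two classical theorems.

\begin{thm}[Kiselman \cite{kiselman}]\label{thm: kiselman}
Let $Z$ be a connected complex manifold, and let $\varphi(z,\xi)$ be psh on $Z\times\CC^k$ and independent of $\Im\xi$. Then $\inf_\xi\varphi(z,\xi)$ is psh or identically $-\infty$.
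\end{thm}

\begin{thm}[H\"ormander, Demailly \cite{dem82}]\label{thm: hormander}
Let $Y_0$ be a Stein manifold of dimension $n$ with a K\"ahler form $\omega$. Let $\mathcal L$ be a line bundle with a possibly singular Hermitian metric whose curvature current is at least $\omega$. For every square-integrable $\bar\partial$-closed $\mathcal L$-valued $(n,1)$-form $\alpha$ there is an $\mathcal L$-valued $(n,0)$-form $\eta$ with $\bar\partial\eta=\alpha$ and $\|\eta\|_{L^2}\le\|\alpha\|_{L^2}$.
\end{thm}

The $L^2$ norm of an $(n,0)$-form does not depend on $\omega$.

\subsection{Polynomials on \texorpdfstring{$\GG$}{G}}
Let $R_d\subset\CC[\GG]$ be the space of restrictions of polynomials of degree at most $d$ in the matrix entries. It is stable under left and right translations. Its restriction to a fixed subvariety $W$ has dimension $O(d^{\dim W})$. We let $\GG$ act on $R_d$ by right translation and use the norm of $L^2(U)$, with respect to the Haar probability measure. The shrink-rate function of a nonzero $F\in\CC[\GG]$ is then
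\[
f_F(g)=\frac12\log\int_U|F(kg)|^2\,dk .
\]

\begin{lem}\label{lem: polynomials}
\hfill
\begin{enumerate}
\item For nonzero $F,F'\in\CC[\GG]$, the function $f_{FF'}-f_F-f_{F'}$ is bounded.
\item For nonzero $F\in R_d$ we have $\log|F|\le f_F+\frac12\log\dim R_d$.
\item There is $C_0$ such that every holomorphic $F$ with $F(g)=O(e^{t|g|})$, $t\ge1$, is a polynomial of degree at most $C_0t$.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $\CC[\GG]$ is a domain. By compactness of the unit sphere, $\|PQ\|$ is comparable to $\|P\|\|Q\|$ for $P,Q\in R_d$. Applying this to translates of $F$ and $F'$ gives (1).

For an orthonormal basis $(P_i)$ of $R_d$, the function $\sum|P_i|^2$ is constant on $U$, so it equals $\dim R_d$ there. Thus $|P(e)|^2\le\|P\|^2\dim R_d$ for $P\in R_d$, which gives (2).

For (3), each Peter--Weyl component of $F$ has the form $\tr(\varrho_\lambda(g)A)$, where $\varrho_\lambda$ is irreducible with highest weight $\lambda$. It is an integral of left $U$-translates of $F$, so it is also $O(e^{t|g|})$. By Schur orthogonality, $\|\varrho_\lambda(g)A\|=O(e^{t|g|})$. If $A\ne0$, choose $k\in U$ so that the image of $\varrho_\lambda(k)A$ is not orthogonal to the highest weight space. Taking $g=e^{sX}k$, with $X$ the unit vector in the direction of $\lambda$ and $s\to\infty$, gives $\|\lambda\|\le t$. Such a weight is a sum of $O(t)$ members of a fixed finite set of dominant weights. So $\varrho_\lambda$ occurs in a tensor product of $O(t)$ representations from a fixed finite list, and its coefficients have degree $O(t)$.
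\end{proof}

\section{Reduction to a K\"ahler homogeneous space}\label{sec: reduction}

In this section $\GG$ is any connected complex reductive group. We replace an invariant psh function by a minorant with a rigid structure. The outcome is Proposition \ref{prop: algebraic}.

\subsection{Lipschitz minorants}
Let
\[
\rho(h)=\log\bigl(\tr(h^*h)/\nu\bigr).
\]
This function is smooth, psh and invariant under $U$ on both sides. Since $\det h=1$, it is nonnegative and vanishes exactly on $U$. For suitable positive constants,
\begin{equation}\label{eq: rho}
\rho(h)\ge c_1|h|-C_1,\qquad|\rho(hh')-\rho(h)|\le C_1|h'|.
\end{equation}
For $0\ne X\in i\fu$, the function $t\mapsto\rho(e^{tX}h)$ is the logarithm of a positive combination of at least two distinct exponentials. So the Hessian of $\rho$ on $M_\CC$ is positive definite.

The next lemma is a case of Loeb's minimum principle \cite{loeb}. We include the proof, which follows Kiselman's.

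\begin{lem}\label{lem: inf convolution}
Let $\Omega\subseteq\GG$ be an invariant open set with convex image in $M_\CC$. Let $\varphi$ be a smooth invariant psh function on $\Omega$, and let $L>0$ be such that $\varphi+L\rho$ has compact sublevel sets in $\Omega$. Then
\[
\varphi_L(g)=\min_{y\in\Omega}\bigl(\varphi(y)+L\rho(yg^{-1})\bigr)
\]
is an invariant $C_1L$-Lipschitz psh function on $\GG$, and $\varphi_L\le\varphi$ on $\Omega$.
\end{lem}

\begin{proof}
All claims except plurisubharmonicity follow from the listed properties of $\rho$. The function $\Phi(h,g)=\varphi(hg)+L\rho(h)$ is psh in $(h,g)$ and invariant in $h$. For fixed $g$, it is a proper function of $Uh$ on a convex set, with positive definite Hessian. So it has a unique critical point in $M_\CC$, which is its minimum and depends smoothly on $g$. Hence $\varphi_L$ is smooth.

Fix $g_0$ and a minimizer $h_0$. Take holomorphic coordinates $z$ centred at $g_0$ and write $h=e^\xi h_0$. Let $Q(\xi,z)$ be the real Hessian of $\Phi$ at the origin; it is a psh quadratic form. Let $\xi'$ be the $i\fu$-component of $\xi$. We have $e^\xi\in U\exp(\xi'+O(\|\xi\|^2))$, and the derivative of $\Phi$ in $h$ vanishes at the origin. Therefore $Q(\xi,z)=Q(\xi',z)$.

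The Hessian of $\varphi_L$ at $g_0$ is $Q(Az,z)$, where $A$ is the derivative of the minimizer, a real-linear map into $i\fu$. The map $Bz=Az-iA(iz)$ is complex-linear, and its $i\fu$-component is $Az$. So $Q(Az,z)=Q(Bz,z)$ is psh.
\end{proof}

\begin{prop}\label{prop: lipschitz}
Let $\varphi_j$ be smooth invariant psh functions on $\GG$, and let $x_0\in M_\CC$. Assume that $\varphi_j(x_0)\to b\in\RR$ and that the gradients $\nabla\varphi_j(x_0)$ are bounded. Then for every $\varepsilon>0$ there is a Lipschitz invariant psh function $\varphi$ with
\[
\varphi\le\limsup_j\varphi_j,\qquad\varphi(x_0)\ge b-\varepsilon.
\]
\end{prop}

\begin{proof}
Write $x_0=og_0$ and let $B$ bound the gradients. By convexity, $\varphi_j(hg_0)\ge\varphi_j(g_0)-B|h|$. Choose $L$ such that $L\rho(h)\ge(B+1)|h|-\varepsilon$ for all $h$. Lemma \ref{lem: inf convolution} applies with $\Omega=\GG$. The functions $(\varphi_j)_L\le\varphi_j$ are uniformly Lipschitz, and $(\varphi_j)_L(x_0)\ge\varphi_j(x_0)-\varepsilon$. Take a locally uniform limit of a subsequence.
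\end{proof}

\subsection{The kernel of the Levi form}
For an invariant function $f$, let $\fh(f)$ be the set of $X\in\fg$ for which there is $c\in\CC$ with
\begin{equation}\label{eq: h}
f(ge^{zX})=f(g)+\Re(cz)\qquad(g\in\GG,\ z\in\CC).
\end{equation}
We identify the tangent spaces of $\GG$ with $\fg$ by left translation, and put
\[
D_Xf(g)=\partial_zf(ge^{zX})|_{z=0},\qquad\Delta_Xf(g)=\partial_z\partial_{\bar z}f(ge^{zX})|_{z=0}.
\]
If $f$ is smooth, then $X\in\fh(f)$ exactly when $D_Xf$ is constant. In that case $\fh(f)$ is a complex subalgebra.

\begin{de}
A smooth Lipschitz invariant psh function $f$ is \emph{reduced} if the kernel of its Levi form equals $\fh(f)$ at every point.
\end{de}

\begin{lem}\label{lem: smoothing}
Let $f$ be Lipschitz, invariant and psh, and let $\varepsilon>0$. There is a reduced function $\tilde f$ with $f-\varepsilon\le\tilde f\le f$ and $\fh(\tilde f)\supseteq\fh(f)$.
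\end{lem}

\begin{proof}
For a density $p$ on $\GG$ write $f^p(g)=\int f(hg)p(h)\,dh$. Let $p$ be the probability density proportional to $e^{-t\rho}$. By \eqref{eq: rho} and the exponential bound on the volume of balls, it exists for large $t$, and $\int|h|p(h)\,dh\to0$ as $t\to\infty$. Fix $t$ so large that $|f^p-f|\le\varepsilon/2$, and put $\tilde f=f^p-\varepsilon/2$.

This function is invariant and psh, and $\fh(\tilde f)\supseteq\fh(f)$. It is smooth, since $f^p(g)=\int f(y)p(yg^{-1})\,dy$ and all derivatives of $\rho$ along left-invariant vector fields are bounded. It is Lipschitz, since it is convex and within bounded distance of a Lipschitz function.

Suppose that $\Delta_X\tilde f(g_1)=0$ at some point $g_1$. Let $p_1$ be smooth and compactly supported, with $0\le p_1\le p$. Both $f^{p_1}$ and $f^{p-p_1}$ are smooth and psh, so $\Delta_Xf^{p_1}(g_1)=0$. The operator $\Delta_X$ commutes with left translations, so the distribution $\Delta_Xf$ annihilates $y\mapsto p_1(yg_1^{-1})$. As $p>0$ everywhere, $\Delta_Xf=0$. Hence $\Delta_X\tilde f=0$ on all of $\GG$.

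The Levi form of $\tilde f$ is semipositive, so $X$ lies in its kernel everywhere. This says that $D_X\tilde f$ is holomorphic. It is also invariant, hence constant on $U$, hence constant. Thus $X\in\fh(\tilde f)$. The reverse inclusion is clear.
\end{proof}

\subsection{Making the kernel algebraic}
We call a matrix \emph{hyperbolic} if it is diagonalizable with real eigenvalues.

\begin{lem}\label{lem: jordan}
If $f$ is reduced, then $\fh(f)$ is spanned over $\CC$ by its nilpotent and hyperbolic elements.
\end{lem}

\begin{proof}
Let $X$ satisfy \eqref{eq: h}. Write $X=X_0+Y_1+iY_2$ with commuting terms, where $X_0$ is nilpotent and $Y_1,Y_2$ are hyperbolic. All three lie in $\fg$, since $\GG$ is algebraic. For $w=s+is'$ we have
\[
e^{wY_1}=b(w)e^{sX},\qquad b(w)=\exp(-sX_0+is'Y_1-isY_2),
\]
and $\|b(w)\|\le C(1+|s|)^\nu$. Fix $g$. The function
\[
q(w)=f(ge^{wY_1})-s\Re c=f(gb(w))
\]
is subharmonic. Since $f$ is Lipschitz, $|q(w)|\le C_g\log(2+|s|)$. By the three lines theorem, $s\mapsto\sup_{s'}q(s+is')$ is convex. It grows sublinearly, so it is constant. Thus $q$ is bounded from above on $\CC$, and hence constant. This shows that $Y_1\in\fh(f)$. The same argument for $-iX$ gives $Y_2\in\fh(f)$, and then $X_0\in\fh(f)$.
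\end{proof}

\begin{prop}\label{prop: algebraic}
Let $f$ be Lipschitz, invariant and psh, and let $g_0\in\GG$ and $\varepsilon>0$. There is a reduced function $f'\le f$ with $f'(g_0)\ge f(g_0)-\varepsilon$ such that $\fh(f')$ is the Lie algebra of a connected algebraic subgroup $H$. Moreover, there are algebraic characters $\chi_1,\dots,\chi_k$ of $H$ and $t_1,\dots,t_k\in\RR$ with
\begin{equation}\label{eq: equivariance}
f'(gh)=f'(g)+\sum_{j=1}^kt_j\log|\chi_j(h)|\qquad(g\in\GG,\ h\in H).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem: smoothing} we may assume that $f$ is reduced. Put $\fh=\fh(f)$. For a hyperbolic $Y\in\fh$, the Zariski closure $T$ of $\exp(\CC Y)$ is a torus. Its maximal compact subgroup $T_c$ is the closure of $\exp(i\RR Y)$. Since $f$ is bounded on $T_c$, the constant in \eqref{eq: h} for $Y$ is real. So $f$ is invariant under right multiplication by $T_c$.

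Suppose that $\Lie(T)\subseteq\fh$ for every such $Y$. Then $\fh$ is spanned by algebraic subalgebras, by Lemma \ref{lem: jordan}, and so it is algebraic \cite[\S7]{borel}.

Otherwise choose $Y$ with $\ft=\Lie(T)\not\subseteq\fh$. Write $\ft=\ft_\RR\oplus i\ft_\RR$, where $i\ft_\RR=\Lie(T_c)$. The function $f(ge^\xi)$ is psh on $\GG\times\ft$ and independent of $\Im\xi$, so it is convex in $\xi\in\ft_\RR$. Let $\lambda\in\ft_\RR^*$ be its derivative in $\xi$ at $(g_0,0)$, and set
\[
f_1(g)=\inf_{\xi\in\ft_\RR}\bigl(f(ge^\xi)-\lambda(\xi)\bigr).
\]
Then $f_1\le f$ and $f_1(g_0)=f(g_0)$. As an infimum of uniformly Lipschitz invariant functions, $f_1$ is finite, Lipschitz and invariant. It is psh by Theorem \ref{thm: kiselman}, and $\ft\subseteq\fh(f_1)$ by construction.

We claim that also $\fh\subseteq\fh(f_1)$. Let $X$ satisfy \eqref{eq: h}. Right invariance under $T_c$ gives $D_{\Ad(t)X}f=D_Xf$ for $t\in T_c$. The left side is holomorphic in $t$, so this holds for all $t\in T$. Consequently $f(ge^{zX}e^\xi)=f(ge^\xi)+\Re(cz)$, which proves the claim.

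Applying Lemma \ref{lem: smoothing} to $f_1$ gives a reduced minorant with a strictly larger subalgebra, at an arbitrarily small cost at $g_0$. After at most $\dim\GG$ such steps we reach $f'$.

By \eqref{eq: h}, $f'(gh)=f'(g)+\tau(h)$ for a continuous homomorphism $\tau:H\to\RR$. If $h$ is unipotent, then $m\tau(h)=\tau(h^m)=O(\log m)$, so $\tau(h)=0$. Thus $\tau$ factors through the torus $H/R_u(H)[H,H]$. It vanishes on the maximal compact subgroup of this torus, which gives \eqref{eq: equivariance}.
\end{proof}

\section{Elementary minorants}\label{sec: minorants}

The goal of this section is the following proposition, from which we deduce the duality theorems in \S\ref{ssec: duality proofs}.

\begin{prop}\label{prop: minorant}
Let $f$ be a Lipschitz invariant psh function on $\GG$, and let $g_0\in\GG$ and $\varepsilon>0$. There is $u\in\cE(\GG)$ with $u\le f$ and $u(g_0)\ge f(g_0)-\varepsilon$.
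\end{prop}

By Proposition \ref{prop: algebraic}, we may assume that $f$ is reduced, that $\fh(f)=\Lie(H)$, and that $f$ satisfies \eqref{eq: equivariance}. Let $Y=\GG/H$, a smooth quasi-projective variety, and let $n=\dim Y$. If $n=0$, then \eqref{eq: equivariance} shows that $f$ is itself elementary. So assume $n\ge1$. Since $f$ is reduced, $i\partial\bar\partial f$ descends to a K\"ahler form $\omega$ on $Y$.

\subsection{Rounding the character}
An algebraic character $\chi$ of $H$ defines a line bundle on $Y$. Its sections are the \emph{semi-invariants of weight $\chi$}, that is, the functions on $\GG$ with $F(gh)=\chi(h)F(g)$. For such a nonzero polynomial, $f_F(gh)=f_F(g)+\log|\chi(h)|$.

By Chevalley's theorem, $H$ is the stabilizer of a line in a representation. So some character $\chi_0$ defines a very ample bundle on $Y$. For large $l$, there are therefore nonzero polynomial semi-invariants $s_j^+$ and $s_j^-$ of weights $\chi_j\chi_0^l$ and $\chi_0^l$. For $m\ge1$ put $\theta_{j,m}=\lceil mt_j\rceil-mt_j\in[0,1)$, and define elementary functions
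\begin{align*}
\psi_m&=\sum_j\bigl(\theta_{j,m}f_{s_j^+}+(1-\theta_{j,m})f_{s_j^-}\bigr),\\
\psi_m'&=\sum_j\bigl((1-\theta_{j,m})f_{s_j^+}+\theta_{j,m}f_{s_j^-}\bigr).
\end{align*}
They are Lipschitz and locally bounded, uniformly in $m$. Their sum $\sigma$ does not depend on $m$. By Lemma \ref{lem: polynomials}(1),
\begin{equation}\label{eq: sigma}
\sigma=\psi_m+\psi_m'=f_s+O(1),\qquad\text{where } s=\prod_js_j^+s_j^-.
\end{equation}

Set $\varphi_m=mf+\psi_m$. By the choice of $\theta_{j,m}$, there is an algebraic character $\kappa_m$ of $H$ with $\varphi_m(gh)=\varphi_m(g)+\log|\kappa_m(h)|$. Let $\mathcal L_m$ be the corresponding line bundle. The formula $|F|^2e^{-2\varphi_m}$ defines a smooth metric on $\mathcal L_m$ with curvature at least $2m\omega$.

Let $E_m$ be the space of holomorphic sections of $\mathcal L_m$ which are bounded in this metric. The function $\varphi_m$ is $C_2m$-Lipschitz for some $C_2$. So Lemma \ref{lem: polynomials}(3) gives an integer $C_3$ with
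\begin{equation}\label{eq: degree}
E_m\subseteq R_{C_3m}.
\end{equation}

\subsection{Bounded sections}
Let $y_0=g_0H$. Choose $X_1,\dots,X_n\in\fg$ whose vector fields on $Y$, for the left action, span $T_{y_0}Y$. For a holomorphic $\mathcal L_m$-valued $n$-form $\eta$ on $Y$, define a section of $\mathcal L_m$ by
\[
F_\eta=\eta(X_1,\dots,X_n).
\]
The map $\eta\mapsto F_\eta$ is injective.

\begin{lem}\label{lem: sup bound}
For every $r>0$ there is $C_r$ such that for all $m$, $\eta$ and $g\in\GG$,
\[
|F_\eta(g)|e^{-\varphi_m(g)}\le C_re^{C_2mr}\|\eta\|_{L^2}.
\]
\end{lem}

\begin{proof}
Cutting $\GG$ by an affine subspace, we find an irreducible $n$-dimensional subvariety $W\subseteq\GG$ which is smooth at $e$, with tangent space spanned by the $X_i$. Take local coordinates $w_1,\dots,w_n$ on $W$ which are dual to the $X_i$ at $e$. Let $W_r$ be a coordinate ball centred at $e$ on which $|w|=d(o,ow)\le r$.

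Fix $g$, and define $\Psi:W_r\to Y$ by $\Psi(w)=wgH$. Its fibres are the intersections of $W_r$ with the sets $W\cap g'Hg^{-1}$. These are defined by equations whose degrees are bounded independently of $g$ and $g'$. By B\'ezout's inequality, each has at most $D$ isolated points, for a constant $D$. A point at which $\Psi$ is a local isomorphism is isolated in its fibre, and $\Psi^*\eta$ vanishes at all other points. The change of variables formula therefore gives
\[
\|\Psi^*\eta\|^2_{L^2(W_r)}\le D\|\eta\|^2_{L^2}.
\]
The lift $w\mapsto wg$ trivializes $\Psi^*\mathcal L_m$, with metric $e^{-2\varphi_m(wg)}$. In this trivialization $\Psi^*\eta=A(w)\,dw_1\wedge\dots\wedge dw_n$, where $A$ is holomorphic and $A(e)=F_\eta(g)$. On $W_r$ we have $\varphi_m(wg)\le\varphi_m(g)+C_2mr$. The mean value inequality for $|A|^2$ on $W_r$ now gives the claim.
\end{proof}

\begin{lem}\label{lem: sections}
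\hfill
\begin{enumerate}
\item There is $c>0$ such that $\dim E_m\ge cm^n$ for all large $m$.
\item Let $\delta>0$. For all large $m$ there is $F_m\in E_m$ with $|F_m|\le e^{\varphi_m}$ on $\GG$ and $\log|F_m(g_0)|\ge m(f(g_0)-\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y_0$ be an affine Zariski open neighbourhood of $y_0$. Choose a relatively compact coordinate ball $\{\|z\|<1\}$ in $Y_0$ centred at $y_0$, over a neighbourhood of which $\GG\to Y$ has a holomorphic section through $g_0$. This section trivializes all the $\mathcal L_m$ on the ball, and we use it to regard $f$ and $\psi_m$ as functions of $z$.

Let $\ell\le0$ be the product of $\log\|z\|^2$ with a cutoff which is supported in the ball and equals $1$ near $0$. Then $i\partial\bar\partial\ell\ge-C_4\omega$ for some $C_4>0$. For an integer $b$ with $n\le b\le m/C_4$, the metric $e^{-2\varphi_m-b\ell}$ has curvature at least $\omega$.

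Let $P(z)$ be a polynomial and let $\vartheta$ be another such cutoff. The form $\alpha=\bar\partial(\vartheta P\,dz)$, where $dz=dz_1\wedge\dots\wedge dz_n$, vanishes near $0$. Theorem \ref{thm: hormander}, applied to the last metric, gives a solution of $\bar\partial\eta'=\alpha$ on $Y_0$. The form
\[
\eta=\vartheta P\,dz-\eta'
\]
is holomorphic. Since $\ell\le0$, it is square-integrable for $e^{-2\varphi_m}$, so it extends across the analytic set $Y\setminus Y_0$. By Lemma \ref{lem: sup bound}, $F_\eta\in E_m$. Near $0$ the form $\eta'$ is holomorphic and $|\eta'|^2\|z\|^{-2b}$ is integrable. So $\eta$ and $P\,dz$ have the same Taylor coefficients up to degree $b-n$. Taking $b=\lfloor m/C_4\rfloor$ proves (1).

For (2), take $b=n$ and $P=1$. Given $r>0$, choose $\vartheta$ supported where $|f-f(g_0)|\le r$. The estimate in Theorem \ref{thm: hormander} gives
\[
\|\eta\|_{L^2}\le C_r'e^{-m(f(g_0)-r)},
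\]
with $C_r'$ independent of $m$. Also $\eta(y_0)=dz$, so $F_\eta(g_0)$ is a nonzero number independent of $m$. Let $F_m$ be $F_\eta$ divided by $\sup|F_\eta|e^{-\varphi_m}$. By Lemma \ref{lem: sup bound},
\[
\log|F_m(g_0)|\ge mf(g_0)-(1+C_2)mr-O_r(1).
\]
It remains to choose $r<\delta/(1+C_2)$.
\end{proof}

\subsection{Absorbing the rounding error}
The sections $F_m$ are bounded in terms of $mf+\psi_m$, and $\psi_m$ is unbounded in general. The next lemma pays for this error with a fixed multiple of $f$.

\begin{lem}\label{lem: absorption}
There are $m_0\ge1$ and $u_0\in\cE(\GG)$ with $u_0+\sigma\le m_0f$.
\end{lem}

\begin{proof}
We first show that for large $m$ some nonzero $F\in E_m$ is divisible by $s^2$ in $\CC[\GG]$. Let $Z_i$ be the irreducible components of $\{s=0\}$, and let $b$ bound the order of $s^2$ along each of them. Since $s$ is a semi-invariant and $H$ is connected, $Z_iH=Z_i$. The image of $Z_i$ in $Y$ has dimension $n-1$. So there is a subvariety $W_i\subseteq Z_i$ of dimension $n-1$ such that $W_iH$ is Zariski dense in $Z_i$.

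Fix a basis of the right-invariant holomorphic vector fields on $\GG$. Impose on $F\in E_m$ the conditions
\[
(DF)|_{W_i}=0
\]
for all $i$ and all products $D$ of fewer than $b$ of these fields. By \eqref{eq: degree}, each $DF$ lies in $R_{C_3m}$. So these are $O(m^{n-1})$ linear conditions. By Lemma \ref{lem: sections}(1), they have a nonzero solution $F$ for some $m=m_0$.

The operators $D$ commute with right translations, so each $DF$ is a semi-invariant. It therefore vanishes on all of $Z_i$. Thus $F$ vanishes to order at least $b$ along every $Z_i$. As $\GG$ is smooth, $F=s^2F'$ with $F'\in\CC[\GG]$.

Since $\varphi_{m_0}$ is invariant and $F\in E_{m_0}$, we have $f_F\le\varphi_{m_0}+O(1)$. By Lemma \ref{lem: polynomials}(1) and \eqref{eq: sigma}, there is $C$ with
\[
f_{F'}+2\sigma\le m_0f+\psi_{m_0}+C.
\]
As $\sigma-\psi_{m_0}=\psi'_{m_0}$, we may take $u_0=f_{F'}+\psi'_{m_0}-C$.
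\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: minorant}]
Take $F_m$ from Lemma \ref{lem: sections}(2) with $\delta=\varepsilon/2$, and put
\[
u_m=\frac{f_{F_m}+\psi_m'+u_0}{m+m_0}\in\cE(\GG).
\]
We have $f_{F_m}\le\varphi_m=mf+\psi_m$. So Lemma \ref{lem: absorption} gives
\[
u_m\le\frac{mf+\sigma+u_0}{m+m_0}\le f
\]
on all of $\GG$. By \eqref{eq: degree} and Lemma \ref{lem: polynomials}(2),
\[
f_{F_m}(g_0)\ge m(f(g_0)-\varepsilon/2)-O(\log m).
\]
Since $\psi'_m(g_0)$ is bounded, $u_m(g_0)\ge f(g_0)-\varepsilon$ for large $m$.
\end{proof}

\subsection{Proof of the duality theorems}\label{ssec: duality proofs}

\begin{proof}[Proof of Theorem \ref{thm: complex}]
Functions in $\cE(\GG)$ are psh, and so is a continuous supremum of them. Conversely, let $f$ be continuous, invariant and psh. Average its left translates against smooth $U$-bi-invariant probability densities supported in $\{|h|\le1/j\}$. This gives smooth invariant psh functions converging to $f$ locally uniformly. They are convex, so their gradients at a given point $x_0$ are bounded. Proposition \ref{prop: lipschitz} yields a Lipschitz invariant psh function $\varphi\le f$ with $\varphi(x_0)\ge f(x_0)-\varepsilon$. Apply Proposition \ref{prop: minorant} to $\varphi$.
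\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: real}]
Let $u_j\in\cE(M)$ converge to $f$ locally uniformly, and let $x_0\in M$. Extend $u_j$ to a conjugation-invariant function in $\cE(\GG)$, where $\GG$ is the complexification of $G$. The gradient of the extension at $x_0$ is fixed by conjugation, so it is tangent to $M$ and equals $\nabla u_j(x_0)$. These gradients are bounded, by convexity. Propositions \ref{prop: lipschitz} and \ref{prop: minorant} give $u\in\cE(\GG)$ with $u\le f$ on $M$ and $u(x_0)\ge f(x_0)-2\varepsilon$. Its restriction lies in $\cE(M)$. This proves the supremum formula.

Conversely, a continuous supremum of elementary functions is a locally uniform limit of finite maxima of them, by compactness. By \eqref{eq: operations} and rational approximation of the coefficients, each elementary function is a locally uniform limit of functions $f_v/m$. Finally, $\max(f_v,f_w)$ is the uniform limit of $\frac1kf_{v^{\otimes k}\oplus w^{\otimes k}}$. So finite maxima of elementary functions lie in $\cP(M)$.

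The last assertion follows from this and Theorem \ref{thm: complex}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: domains}]
Let $\Omega$ be Stein. Averaging over $U$ gives a smooth invariant psh exhaustion $\varphi\ge0$ of $\Omega$. Consider the pairs of points of $U\backslash\Omega$ whose connecting geodesic lies in $U\backslash\Omega$. They form a nonempty open set. It is also closed, since $\varphi$ is convex along such geodesics and has compact sublevel sets. Thus $U\backslash\Omega$ is convex. In particular $\Omega$ is the interior of $\overline\Omega$.

Apply Lemma \ref{lem: inf convolution} to $\varepsilon\varphi$ with $L=1$, and let $\varepsilon$ decrease to $0$. It follows that
\[
f(g)=\inf_{y\in\Omega}\rho(yg^{-1})
\]
is Lipschitz, invariant and psh. It vanishes on $\overline\Omega$ and is positive elsewhere. For $g_0\notin\overline\Omega$, Proposition \ref{prop: minorant} gives $u\in\cE(\GG)$ with $u\le0$ on $\overline\Omega$ and $u(g_0)>0$. So $\overline\Omega$ is an intersection of the required form.

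Conversely, a non-constant $u\in\cE(\GG)$ is real analytic and psh, so the interior of $\{u\le0\}$ is the locally pseudoconvex set $\{u<0\}$. The interior of an intersection of such sets is locally pseudoconvex. It is Stein by the Docquier--Grauert theorem, since $\GG$ is Stein.
\end{proof}

\section{Busemann minorants}\label{sec: busemann}

We return to the real group $G$ and prove Theorem \ref{thm: busemann}.

\subsection{Elementary functions}
For $X\in\fp$, let $\mu_v(X)$ be the largest eigenvalue of $X$ for which $v$ has a nonzero component. For $u$ as in \eqref{eq: elementary} put $\mu_u=\sum c_i\mu_{v_i}$. By convexity,
\begin{equation}\label{eq: slope}
\mu_u(X)=\lim_{t\to\infty}\frac{u(oe^{tX})}t=\sup_{t>0}\frac{u(oe^{tX})-u(o)}t .
\end{equation}
In particular $\mu_u$ is lower semicontinuous. The next lemma is the compactness argument of \cite[\S\S4--5]{ST}.

\begin{lem}\label{lem: bounded below}
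Let $u\in\cE(M)$ and $X\in\fp$, possibly zero. If $\mu_u(Y)+\langle X,Y\rangle\ge0$ for all $Y\in\fp_X$, then $u(oe^Y)+\langle X,Y\rangle$ is bounded from below on $\fp_X$.
\end{lem}

\begin{proof}
Let $\fa\subseteq\fp$ be a maximal abelian subspace containing $X$, and let $K_X$ be the centralizer of $X$ in $K$. Every $Y\in\fp_X$ is of the form $\Ad(k^{-1})A$ with $A\in\fa$ and $k\in K_X$. Then $f_v(oe^Y)=\log\|e^Akv\|$.

Fix $k_0\in K_X$. The weight components of $kv_i$ which are nonzero at $k=k_0$ are bounded away from zero for $k$ near $k_0$. For such $k$ and all $A$, with $Y_0=\Ad(k_0^{-1})A$, we get
\[
u(oe^Y)+\langle X,Y\rangle\ge\mu_u(Y_0)+\langle X,Y_0\rangle-C\ge-C.
\]
Finitely many such neighbourhoods cover $K_X$.
\end{proof}

We now extend Theorem \ref{thm: known} to real coefficients. The passage to the top components is due to Ramanan and Ramanathan \cite{RR}.

\begin{prop}\label{prop: elementary unstable}
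If $u\in\cE(M)$ is unbounded from below, then there are $a>0$, a unit vector $X\in\fp$ and $C\in\RR$ such that $u\ge a\beta_X-C$, and $u(oe^{tX})\le u(o)-at$ for all $t\ge0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem: bounded below} with $X=0$, the function $\mu_u$ takes a negative value. Let $-a$ be its minimum on the unit sphere, attained at $X$. The second inequality follows from \eqref{eq: slope}.

Let $v_i^0$ be the component of $v_i$ with $X$-eigenvalue $\mu_{v_i}(X)$, and let $u^0=\sum c_if_{v_i^0}$. For $Y\in\fp_X$ and small $t>0$,
\[
-a+t\mu_{u^0}(Y)=\mu_u(X+tY)\ge-a\|X+tY\|.
\]
Letting $t\to0$ gives $\mu_{u^0}(Y)+\langle aX,Y\rangle\ge0$. By Lemma \ref{lem: bounded below}, $u^0(oe^Y)\ge-a\langle X,Y\rangle-C$ on $\fp_X$.

For $n\in N_X$, the top component of $nv_i$ is still $v_i^0$, and $e^Y$ preserves the mutually orthogonal eigenspaces of $X$. Hence $\|e^Ynv_i\|\ge\|e^Yv_i^0\|$. The first inequality now follows from \eqref{eq: busemann formula}.
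\end{proof}

\begin{lem}\label{lem: rational cone}
If $u\in\cE(M)$ is bounded from below, then it can be written in the form \eqref{eq: elementary} with every $f_{v_i}$ bounded from below.
\end{lem}

\begin{proof}
Start with any expression \eqref{eq: elementary}, and fix a maximal abelian $\fa\subseteq\fp$. For $k\in K$, let $\Pi_i(k)\subset\fa^*$ be the convex hull of the weights occurring in $kv_i$. Let $c'_i\ge0$. By \eqref{eq: slope} and Lemma \ref{lem: bounded below}, the function $\sum c'_if_{v_i}$ is bounded from below exactly when $0\in\sum c'_i\Pi_i(k)$ for all $k$. Only finitely many polytopes occur, and their vertices lie in the weight lattice. So these vectors $c'$ form a rational polyhedral cone. Write $c$ as a nonnegative combination of integer points of this cone. By \eqref{eq: operations}, each integer point gives the shrink-rate function of a tensor product.
\end{proof}

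\begin{lem}\label{lem: not attained}
If $f_w$ is bounded from below and has no minimum, then it has a Busemann minorant.
\end{lem}

\begin{proof}
Let $V$ be the representation containing $w$, and let $w_\infty$ be a point of least norm in the closure of $Gw$. The orbit $Gw_\infty$ lies in the frontier of the semialgebraic set $Gw$, so it has smaller dimension. Its Zariski closure $Z$ is $G$-invariant, and hence does not contain $w$.

Let $E$ be the space of polynomials of degree at most $D$ vanishing on $Z$, with $D$ so large that one of them is nonzero at $w$. Evaluation is an equivariant polynomial map $\Phi:V\to E^*$ with $\Phi(w)\ne0=\Phi(w_\infty)$; this device is from \cite{kempf}. Thus $\Phi(w)$ is unstable. Since $f_w$ is bounded from below, $f_{\Phi(w)}\le Df_w+C$. Apply Proposition \ref{prop: elementary unstable} to $f_{\Phi(w)}$.
\end{proof}

\subsection{Proof of the first part of Theorem \ref{thm: busemann}}
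Busemann functions are $1$-Lipschitz, so $f\ge a\beta-C$ implies $a\ge a(f)$.

For the converse, let $\varepsilon>0$. Choose a ball $B=B(o,R)$ so large that $b=\min_Bf-1$ satisfies $(f(o)-b)/R\le a(f)+\varepsilon$. By Theorem \ref{thm: real} and compactness, there are elementary minorants $u_1,\dots,u_k$ of $f$ with $\max_ju_j\ge b$ on $B$. The set
\[
\{y\in\RR^k:\text{there is }x\in B\text{ with }y_j>u_j(x)\text{ for all }j\}
\]
is open and convex, and does not contain $(b,\dots,b)$. A separating hyperplane gives a convex combination $u$ of the $u_j$ with $u\ge b$ on $B$.

Since $u\le f$, the function $u$ is unbounded from below. Proposition \ref{prop: elementary unstable} gives $f\ge u\ge a\beta_X-C$ with $a>0$, and also
\[
b\le u(oe^{RX})\le u(o)-aR\le f(o)-aR.
\]
Hence $a\le a(f)+\varepsilon$. \qed

\begin{remark}
The infimum need not be attained, even when $a(f)>0$. Take $f=\beta+q(\beta)$, where $q:\RR\to\RR$ is convex and increasing, and tends to $-\infty$ sublinearly at $-\infty$. Then $a(f)=1$, but along the ray defining $\beta$ the function $f$ drops below every $1$-Lipschitz function.
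\end{remark}

\subsection{Proof of the second part of Theorem \ref{thm: busemann}}
In case (b), $f$ is constant on $\Sigma$ while every Busemann function is unbounded from above on $\Sigma$. So (a) fails. Moreover, the sublevel sets of $f$ are compact modulo $H$, so $f$ has a minimum.

Now assume that (a) fails. By Proposition \ref{prop: elementary unstable}, every elementary minorant of $f$ is bounded from below. Such minorants exist by Theorem \ref{thm: real}. Let $\mathcal W$ be the collection of nonzero vectors $w$, in all representations, such that $f_w$ is bounded from below and $f\ge pf_w-C$ for some $p>0$ and $C$. It contains a vector of the trivial representation, and it is closed under direct sums by \eqref{eq: operations}.

Choose $w\in\mathcal W$ whose stabilizer has the least dimension, and let $H$ be the identity component of this stabilizer. Considering $w\oplus w'$ shows that $H$ fixes every $w'\in\mathcal W$. By Lemma \ref{lem: rational cone}, each elementary minorant of $f$ is a constant plus a positive combination of functions $f_{w'}$ with $w'\in\mathcal W$. So all these minorants are $H$-invariant. By Theorem \ref{thm: real}, so is $f$.

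By Lemma \ref{lem: not attained}, $f_w$ has a minimum. After translating, we may assume that it is attained at $o$. If it is also attained at $oe^X$, with $X\in\fp$, then $\|e^{tX}w\|^2$ is constant for $t\in[0,1]$, which forces $Xw=0$. Hence the set of minima is
\[
\Sigma=o\exp(\fp\cap\Lie(H))=oH.
\]
It is totally geodesic, because $\fp\cap\Lie(H)$ is a Lie triple system.

The set $\{d(\cdot,\Sigma)=1\}$ is compact modulo $H$. By convexity it follows that $f_w\ge c\,d(\cdot,\Sigma)-C$ for some $c>0$. Since $w\in\mathcal W$, the same holds for $f$ with other constants. If a Busemann function $\beta$ were bounded from above on $\Sigma$, we would have $\beta\le d(\cdot,\Sigma)+C$, and (a) would hold. So $\Sigma$ lies in no horoball, and we are in case (b). \qed

\section{Proof of Theorem \ref{thm: counterexample}}\label{sec: counterexample}

We start with the upper half-plane $\HH^2$. The sets $D_n=\{|z|\ge e^n\}$ are convex, and $d(i,D_n)=n$. Define
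\[
q(z)=\sum_{n\ge1}\frac{d(z,D_n)-n}{n^2},\qquad f_0(z)=-\log\Im z+q(z).
\]
The $n$-th term of the series is at most $n^{-2}d(z,i)$ in absolute value. So the series converges locally uniformly, and $f_0$ is convex and Lipschitz. For $t\ge0$,
\[
f_0(ie^t)+t=-\sum_{n\ge1}\frac{\min(t,n)}{n^2},
\]
which tends to $-\infty$ as $t\to\infty$.

Suppose that $f_0\ge a\beta-C$ with $a>0$. A Busemann function centred at a point of $\RR$ tends to $+\infty$ along $ie^t$. So $\beta=-\log\Im z$ up to a constant, and the last display forces $a>1$. On the other hand, for $k\ge1$ the ray $z_t=e^k+ie^{-t}$ lies in $D_1,\dots,D_k$. Therefore
\[
f_0(z_t)\le t+t\sum_{n>k}n^{-2}+O_k(1)\le(1+1/k)t+O_k(1).
\]
Since $-\log\Im z_t=t$, we get $a\le1+1/k$ for every $k$, a contradiction. Thus $f_0$ has no Busemann minorant.

Now let $M$ be arbitrary. A restricted root gives a nontrivial homomorphism $\SL_2(\RR)\to G$ which is compatible with the Cartan involutions. It yields a totally geodesic copy of $\HH^2$ in $M$, with a rescaled metric, and functions in $\cE(M)$ restrict to functions in $\cE(\HH^2)$. Let $L$ be a Lipschitz constant of $f_0$ for the induced metric, and put
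\[
f(x)=\inf_{z\in\HH^2}\bigl(f_0(z)+L\,d(x,z)\bigr).
\]
This function is Lipschitz and extends $f_0$, so $a(f)>0$. It is convex, because the distance is convex on $M\times M$.

A Busemann minorant of $f$ would restrict to an elementary minorant $u$ of $f_0$ on $\HH^2$. Then $u$ is unbounded from below, so by Proposition \ref{prop: elementary unstable} it has a Busemann minorant on $\HH^2$. This would be a Busemann minorant of $f_0$, which is impossible. \qed

\end{document}
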